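\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zin}{z^{\mathrm{in}}}
\newcommand{\zap}{z_{\mathrm{app}}}
\newcommand{\uap}{u_{\mathrm{app}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
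\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Energy cascade up to the thermodynamic limit]{Energy cascade for the Klein-Gordon lattice up to the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the periodic Klein-Gordon lattice of side $2N+1$ in any dimension, with all the energy initially on the lowest Fourier mode. We prove that the energy moves to a shell of wave numbers whose radius grows linearly in time, with matching upper and lower bounds for all discrete Sobolev norms. The result includes the thermodynamic limit, in which all but an arbitrarily small fraction of the energy reaches the modes with index of order $\sqrt N$. We also prove that in this limit the discrete $H^m$ norm is multiplied by at least $c_mN^{m-b/2}$ within a time of order $N$, with $b$ independent of $m$. The largest factor allowed by conservation of energy is of order $N^m$.
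\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the flow of energy from long to short waves in a Klein-Gordon (KG) lattice with periodic boundary conditions. Starting from a single excited mode, we determine how fast the energy leaves that mode and which modes receive it. The specific energy is not required to vanish as the lattice grows.

The question goes back to the experiment of Fermi, Pasta and Ulam (FPU) \cite{FPU}. Most rigorous results for long-wave data show that the energy stays on low modes: see \cite{BP06} for the FPU chain, \cite{BCP} for the KG chain and \cite{GP} for two-dimensional lattices. They require the specific energy $\epsilon$ to decay like a power of the size of the system. Bambusi and Ponno \cite{BP26} have recently treated the FPU chain at small total energy, uniformly in the number of particles, which is still below the thermodynamic limit. In that limit, the first stage of the FPU cascade has been described by scaling arguments \cite{Pon} and through Burgers equations \cite{GMPR}.

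The closest work to ours is that of Pasquali \cite{Pas}, whose theorem is the strongest cascade result that we know for this problem. Let $h\sim1/N$ be the wave number of the excited mode, let $2\ell+2$ be the degree of the on-site potential, and let $\epsilon\sim h^{2\alpha}$. For $d\le3$, for $\alpha$ in a subinterval of $(\frac1{2\ell},\frac1\ell)$ and for large $m$, he obtains a growth of the discrete $H^m$ norm by a factor $h^{-(1-\ell\alpha)m\xi}$, with some $0<\xi\le 2/(d\ell+4)$. His argument approximates the lattice by a nonlinear Schr\"odinger (NLS) equation with small dispersion and applies a theorem of Kuksin \cite{Kuk}; see \cite{HK} for an account of later bounds of Kuksin's type. He points out that the thermodynamic limit $\alpha=0$ is not covered.

Here we treat every $d\ge1$ and every $\alpha\in[0,1/\ell)$. For $\alpha\ge\frac1{2\ell}$ we obtain $\xi=1$ for all $m>0$, and the growth is produced by almost all of the energy. For $0\le\alpha<\frac1{2\ell}$ we follow almost all of the energy up to the modes with index of order $\sqrt N$. A second argument gives $\xi=1$ for large $m$ whenever $\alpha>0$, and $\xi=1-O(1/m)$ for $\alpha=0$.

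The proof has two independent parts. In the first we construct a modulated nonlinear wave which solves the lattice equation up to an exponentially small error. Its frequency depends on the local amplitude, so its phase develops a gradient which grows linearly in time. In the second part we argue by contradiction. If the solution stayed smooth, its energy density could not move, and the resulting pressure gradient would create more momentum than a smooth solution can carry.

Several ideas are borrowed. The dephasing mechanism is the one behind the ill-posedness results of Lebeau \cite{Leb} and of Christ, Colliander and Tao \cite{CCT}, and the ansatz is Whitham's \cite{Whi}. G\'erard \cite{Ger} used analytic WKB solutions with exponentially small error to overcome an exponential Gronwall factor, and the way we split the equation between a phase and a complex amplitude is due to Grenier \cite{Gre}. For the NLS equation itself these methods are known to give the analogue of $\xi=1$, see \cite{Tho,AC}. The functional in the second part is modelled on the interaction Morawetz estimate \cite{CKSTT} and on the pressure estimates for compressible fluids \cite{Lio}. What is new is the treatment of a lattice, which has neither a gauge symmetry nor a conserved momentum, uniformly up to amplitudes of order one (Theorem \ref{ModThm} and Proposition \ref{VirProp}).

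We add some comments on the scope of the result.
\begin{enumerate}
\item[i.] In the thermodynamic limit the specific energy may be any fixed positive number.
\item[ii.] We do not prove equipartition, nor that the transfer is irreversible. For $\alpha=0$ the bulk of the energy is followed only up to specific wave numbers of order $N^{-1/2}$. For the energy at specific wave numbers of order one, our lower bound is a negative power of $N$.
\item[iii.] No result of \cite{Pas} or \cite{Kuk} is used in the proofs.
\end{enumerate}

Section \ref{SetSec} describes the model and states the result informally. In Section \ref{GalSec} we construct the modulated wave. Section \ref{DynSec} contains two results on the continuous approximation, and Section \ref{ApprSec} relates them to the lattice. The main theorem is stated and proved in Section \ref{MainSec}. Two lemmas on the single oscillator are proved in the appendices.

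\emph{Relevant notation.} Positive constants $c,C,h_0$ depend only on $d,\ell,\beta$ and on the number $a_1$ in \eqref{regime}, unless a further dependence is indicated. We write $f\asymp f'$ if $cf'\le f\le Cf'$. We set $\T^d=(\R/2\Z)^d$, and $e_1,\dots,e_d$ is the canonical basis of $\Z^d$.

\section{Setting and informal statement of the Main Result}\label{SetSec}

Fix integers $d,\ell\ge1$ and $\beta>0$. Let $\Z^d_N=\{-N,\dots,N\}^d$, $L=2N+1$ and $h=2/L$. The periodic KG lattice is
\begin{equation}\label{KG}
\dot Q_j=P_j,\qquad \dot P_j=(\Delta_1Q)_j-Q_j-\beta Q_j^{2\ell+1},\qquad j\in\Z^d_N,
\end{equation}
where $(\Delta_1Q)_j=\sum_i(Q_{j+e_i}-2Q_j+Q_{j-e_i})$. It conserves
\[
H=\sum_j\Big(\frac{P_j^2+Q_j^2-Q_j(\Delta_1Q)_j}2+\beta\frac{Q_j^{2\ell+2}}{2\ell+2}\Big),
\]
and $\epsilon=H/L^d$ is the specific energy. The specific wave vector of the mode $k\in\Z^d_N$ is $\kappa=hk$. We write $Q_j=L^{-d/2}\sum_k\hat Q_ke^{\ii\pi\kappa\cdot j}$, and likewise for $P$. With the normalization of \cite{Pas}, the specific energies of the modes and the squared discrete Sobolev norms are
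\[
\cE_\kappa=h^d\,\frac{|\hat P_k|^2+\omega_k^2|\hat Q_k|^2}2,\qquad \omega_k^2=1+4\sum_i\sin^2\frac{\pi\kappa_i}2,\qquad
\cS_m=\sum_{\kappa\in h\Z^d_N}|\kappa|^{2m}\cE_\kappa .
\]

We take the initial data of \cite{Pas}: they are odd in each $j_i$, and only $\kappa_0=h(1,\dots,1)$ and its reflections are excited. Thus, for some $a>0$ and $\vartheta\in\R$,
\begin{equation}\label{datum}
Q_j(0)-\ii P_j(0)=a\,\zin(hj),\qquad \zin(y)=e^{\ii\vartheta}\prod_{i=1}^d\sin(\pi y_i).
\end{equation}
We fix an arbitrary $a_1>0$ and assume throughout that $h$ is small and
\begin{equation}\label{regime}
h\log^2(1/h)\le a^\ell,\qquad a\le a_1 .
\end{equation}
Then $\epsilon\asymp\cE_{\kappa_0}(0)\asymp a^2$. Condition \eqref{regime} covers $\epsilon\asymp h^{2\alpha}$ for every $\alpha\in[0,1/\ell)$.

\begin{theorem}[informal statement]
At time $t$, almost all of the energy lies on the modes with $|\kappa|\asymp h(1+\epsilon^\ell t)$. This holds until that wave number becomes of order $\min(\epsilon^{\ell/2},h^{1/2})$. Moreover, at some time $t\le Ch^{-1}\epsilon^{-\ell/2}$ the high Sobolev norms are at least as large as those of a state with all its energy at $|\kappa|\asymp\epsilon^{\ell/2}$, up to a fixed power of $h$.
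\end{theorem}

The precise version is Theorem \ref{MainThm}. We shall work with the rescaled variables
\[
Q=au,\qquad z=u-\ii\dot u,\qquad g=\beta a^{2\ell}\le g_1:=\beta a_1^{2\ell},\qquad V(q)=\frac{q^2}2+g\frac{q^{2\ell+2}}{2\ell+2},
\]
in which \eqref{KG} reads
\begin{equation}\label{zeq}
\dot z=\ii z+\ii\big(gu^{2\ell+1}-\Delta_1u\big),\qquad u=\re z .
\end{equation}
Write $z_j=\sum_k\hat z_ke^{\ii\pi\kappa\cdot j}$. Oddness is preserved, so $\hat z_0=0$. Since $1\le\omega_k^2\le1+4d$ and $H$ is conserved, we have at all times and for every function $f\ge0$
\begin{equation}\label{equiv}
\sum_\kappa f(|\kappa|)\,\cE_\kappa\asymp a^2\sum_kf(|\kappa|)\,|\hat z_k|^2,\qquad \sum_k|\hat z_k|^2\le C .
\end{equation}

\section{Galerkin construction of a modulated wave}\label{GalSec}

The continuous approximation of \eqref{zeq} is the equation on $\T^d$
\begin{equation}\label{conteq}
\partial_tz=\ii z+\ii\big(gu^{2\ell+1}-\Delta_hu\big),\qquad \Delta_hu(y)=\sum_i\big(u(y+he_i)-2u(y)+u(y-he_i)\big),
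\end{equation}
whose restriction to the points $y=hj$ is \eqref{zeq}. In this section we solve it approximately. We first introduce the coordinates and the norms, then state the result, and then prove it.

\subsection{Functional Setting}

We use coordinates in which each uncoupled oscillator rotates uniformly. The following lemma is proved in Appendix \ref{AppA}.

\begin{lemma}\label{OscLemma}
For $g\ge0$ there is an odd diffeomorphism $\Phi_g$ of $\C$, with inverse $\Psi_g$, such that $\Phi_0=\mathrm{id}$, $|\Phi_g(q-\ii p)|^2=p^2+2V(q)$, and $\zeta=\Phi_g(q-\ii p)$ transforms $\dot q=p$, $\dot p=-V'(q)$ into
\[
\dot\zeta=\ii\big(1+g\nu_g(|\zeta|^2)\big)\zeta .
\]
The maps $\Phi,\Psi$ are real analytic on $[0,\infty)\times\C$, and $\nu$ is real analytic on $[0,\infty)^2$. Moreover $\nu_g(0)=0$ and $\nu_g'>0$ on $(0,\infty)$ for all $g\ge0$.
\end{lemma}

We drop the index $g$. Let $X=\re\Psi$, and let $G(\zeta)$ be the value of $\partial_p[\Phi(q-\ii p)]$ at $q-\ii p=\Psi(\zeta)$. Since $\Phi_0=\mathrm{id}$,
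\[
X(\zeta)=\re\zeta+gX^1(\zeta),\qquad G(\zeta)=-\ii+gG^1(\zeta),
\]
with $X^1,G^1$ real analytic in $(g,\zeta)$. For $\zeta=\Phi(z)$, equation \eqref{conteq} with datum $\zin$ becomes
\begin{equation}\label{zetaeq}
\partial_t\zeta=\ii\big(1+g\nu(|\zeta|^2)\big)\zeta+G(\zeta)\,\Delta_hX(\zeta),\qquad \zeta(0)=\zeta_0:=\Phi(\zin).
\end{equation}

The norms below are a form of the majorant method for the Cauchy-Kovalevskaya theorem.

\begin{definition}
Let $\rho,T\in(0,1]$. For $f(\tau,y,\theta)=\sum f_{j,k,n}\tau^je^{\ii\pi k\cdot y+\ii n\theta}$, where $j\ge0$, $k\in\Z^d$, $n\in\Z$, and for $r=0,1,2$, we set
\[
\|f\|_r=\sum(1+|k|)^r\,w_{j,k,n}|f_{j,k,n}|,\qquad w_{j,k,n}=e^{\rho|n|}\max_{0\le s\le1}(Ts)^je^{\rho(2-s)|k|}.
\]
The \emph{degree} of a monomial is $j+|k|+|n|$, and $\Pi_M$ is the projection on degrees at most $M$. We write $\la f\ra$ for the mean in $\theta$, and $If=\int_0^\tau f$. Complex conjugation refers to real values of $(\tau,y,\theta)$.
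\end{definition}

\begin{lemma}\label{AlgLemma}
The following properties hold.
\begin{enumerate}
\item[(i)] $\|ff'\|_r\le\|f\|_r\|f'\|_r$ and $\|\partial_{y_i}f\|_r\le\pi\|f\|_{r+1}$. Conjugation, translations in $y$, $\Pi_M$, $\la\cdot\ra$ and restriction to $\tau=\theta=0$ do not increase the norms.
\item[(ii)] $\|If\|_{r+1}\le2\rho^{-1}T\|f\|_r$.
\item[(iii)] If $f=\Pi_Mf$, then $\|f\|_{r+1}\le(1+M)\|f\|_r$ and $\|\partial_\tau f\|_0\le3MT^{-1}\|f\|_0$.
\item[(iv)] On $D=[0,T/3]\times\T^d\times\R$ we have, with $C_m=C(m,\rho,T)$,
\[
\|f\|_{C^m(D)}\le C_m\|f\|_0,\qquad \|f-\Pi_Mf\|_{C^m(D)}\le C_me^{-\rho M/2}\|f\|_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The weights are submultiplicative, even in $(k,n)$ and increasing in $|n|$, which gives (i). Fix $k,n$ and write $w_j=w_{j,k,n}$. For $j\ge1$ the maximum defining $w_j$ is attained at $s_j=\min(1,j/(\rho|k|))$. Hence $w_j\le Ts_jw_{j-1}$, and $(1+|k|)s_j/j\le2/\rho$ gives (ii).

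The first bound in (iii) is clear. For $j\ge2$ we have $w_j\ge Ts_{j-1}w_{j-1}$ and $j/s_{j-1}\le\max(j,2|k|)$. For $j=1$ the choice $s=1/(1+|k|)$ gives $w_1\ge Tw_0/(3(1+|k|))$. In both cases $jw_{j-1}\le3(j+|k|)w_j/T$, which is the second bound.

Finally, $s=1$ gives $(T/3)^j\le w_{j,k,n}e^{-\rho(j+|k|+|n|)}$, and (iv) follows by termwise differentiation.
\end{proof}

Let $F(\zeta)$ be any of the functions
\[
\zeta,\quad \nu(|\zeta|^2),\quad \nu'(|\zeta|^2),\quad (1+g\nu(|\zeta|^2))^{-1},\quad G^1(\zeta),\quad X^1(\zeta),\quad \partial_s^2X^1(e^{\ii s}\zeta)\big|_{s=0},
\]
and put $F[Y]=F(e^{\ii\theta}(\zeta_0+Y))$.

\begin{lemma}\label{CompLemma}
There are $\rho,R_0\in(0,1]$ and $C$, independent of $T$, such that for $r\le2$ and $\|Y\|_r,\|Y'\|_r\le R_0$
\begin{gather*}
\|F[Y]\|_r\le C,\qquad \|F[Y+Y']-F[Y]\|_r\le C\|Y'\|_r,\\
\|F[Y+Y']-F[Y]-\di F[0]Y'\|_r\le C(\|Y\|_r+\|Y'\|_r)\|Y'\|_r .
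\end{gather*}
\end{lemma}

\begin{proof}
Regard $F[Y]$ as a function of the scalars $(y,\theta,Y,\bar Y)$. By compactness it has a bounded holomorphic extension to a complex neighbourhood of $\{y,\theta\text{ real},\ Y=\bar Y=0\}$, uniformly in $g\in[0,g_1]$ and $\vartheta$. For small $\rho$ and $R_0$, Cauchy's estimates give $F[Y]=\sum F_{n,n'}(y,\theta)Y^n\bar Y^{n'}$ with $\|F_{n,n'}\|_2\le C(4R_0)^{-n-n'}$. These norms do not involve $T$. Now apply Lemma \ref{AlgLemma}(i).
\end{proof}

This value of $\rho$ is kept from now on.

\subsection{A Modulation Theorem}

We introduce the parameters
\[
\Lambda=\min\big(\sqrt g/h,\;h^{-1/2}\big),\qquad \varkappa=h\Lambda,\qquad \lambda=\varkappa^2/g .
\]
By their definition and by \eqref{regime},
\begin{equation}\label{param}
\lambda\le1,\qquad \varkappa\le\Lambda^{-1},\qquad \Lambda\ge c\log^2(1/h).
\end{equation}

\begin{theorem}\label{ModThm}
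There are $T,c,C,h_0>0$ such that for $h<h_0$ there exist a real function $\phi(\tau,y)$ and complex functions $A(\tau,y)$, $B(\tau,y,\theta)$ with the following properties. First,
\begin{equation}\label{ModBounds}
\|\phi\|_0+\|A\|_0+\Lambda^2\|B\|_0\le C,\qquad \phi(0,y)=0,\qquad \big|\partial_\tau\phi(0,y)-\nu(|\zeta_0(y)|^2)\big|\le C\Lambda^{-2}.
\end{equation}
Second, let $Z=e^{\ii\theta}(A+B)$, and define
\begin{equation}\label{zapp}
\zap(t,y)=\Psi\big(Z(\tau,y,t+\Lambda\phi(\tau,y))\big),\qquad \tau=gt/\Lambda,\qquad \uap=\re\zap .
\end{equation}
Then for $0\le\tau\le T/3$ and $y\in\T^d$
\begin{equation}\label{resid}
\big|\partial_t\zap-\ii\zap-\ii(g\uap^{2\ell+1}-\Delta_h\uap)\big|+|\zap(0,y)-\zin(y)|\le Ce^{-c\Lambda}.
\end{equation}
\end{theorem}

\subsection{Proof of the Modulation Theorem}

On functions of the form $f(\tau,y,t+\Lambda\phi)$, the operator $\Delta_h$ acts on the profile $f$ as
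\[
\cD_\phi f=\sum_{e=\pm e_1,\dots,\pm e_d}\Big[f\big(\tau,y+he,\theta+\Lambda\phi(\tau,y+he)-\Lambda\phi(\tau,y)\big)-f(\tau,y,\theta)\Big].
\]
It preserves each harmonic in $\theta$. We put $D_{i,n}=\ii n\,\partial_{y_i}\phi+\Lambda^{-1}\partial_{y_i}$.

\begin{lemma}\label{DLemma}
Let $\phi(\tau,y)$ be real with $\|\phi\|_1\le1$, and let $\phi$, $f(\tau,y,\theta)$ and $A(\tau,y)$ have degree at most $\Lambda$. Then
\[
\|\cD_\phi f\|_0\le C\varkappa^2\big(\|f\|_0+\|\partial_\theta^2f\|_0\big),\qquad
\Big\|e^{-\ii\theta}\cD_\phi(e^{\ii\theta}A)-\varkappa^2\sum_iD_{i,1}^2A\Big\|_0\le C\varkappa^4\|A\|_0,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Consider one harmonic $f_n(\tau,y)e^{\ii n\theta}$, with $|n|\le\Lambda$. For $|s|\le1$ let
\[
U_i(s)f_n=f_n(\tau,y+she_i)\exp\big(\ii n\Lambda(\phi(\tau,y+she_i)-\phi(\tau,y))\big).
\]
Then $\cD_\phi(f_ne^{\ii n\theta})=e^{\ii n\theta}\sum_i(U_i(1)+U_i(-1)-2)f_n$. The exponent has norm at most $\pi|n|\varkappa\le\pi$ by \eqref{param}, so $U_i(s)$ has norm at most $e^\pi$. Moreover $\partial_s^mU_i(s)f_n=\varkappa^mU_i(s)D_{i,n}^mf_n$. The operator $D_{i,n}$ raises the degree by at most $\Lambda$, and on degrees at most $4\Lambda$ its norm is at most $\pi(|n|+4)$. The two bounds follow from Taylor's formula in $s$, with remainders of order two and four.
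\end{proof}

\begin{proof}[Proof of Theorem \ref{ModThm}]
\emph{Step 1: the profile equations.} We require $\la B\ra=0$. The function $Z(\tau,y,t+\Lambda\phi)$ solves the equation in \eqref{zetaeq} if
\begin{equation}\label{profile}
(1+g\phi_\tau)\partial_\theta B+g\Lambda^{-1}\partial_\tau(A+B)=\ii g\big(\nu(|A+B|^2)-\phi_\tau\big)(A+B)+e^{-\ii\theta}G(Z)\cD_\phi X(Z).
\end{equation}
Let $M=\gamma\Lambda$, with $\gamma\in(0,1/2]$ to be chosen, and define
\begin{gather*}
\psi=\nu(|A|^2)+\tfrac\lambda2|\nabla\phi|^2,\qquad
\cC=e^{-\ii\theta}G(Z)\,\cD_\phi\big(\re Z+g\Pi_MX^1(Z)\big),\\
\cF=\ii g\big(\nu(|A+B|^2)-\psi\big)(A+B)+\cC .
\end{gather*}
Apart from the projection in $\cC$, equation \eqref{profile} follows from
\begin{equation}\label{system}
\phi_\tau=\psi,\qquad A_\tau=\Lambda g^{-1}\la\cF\ra,\qquad (1+g\psi)\partial_\theta B+g\Lambda^{-1}\partial_\tau B=\cF-\la\cF\ra .
\end{equation}
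The initial condition follows from $\phi(0,y)=0$ and $A(0,y)+B(0,y,0)=\zeta_0(y)$.

To isolate the main part of the third equation, set
\[
\Omega_0=1+g\nu(|\zeta_0|^2),\qquad \cN B=2\ii g\,\nu'(|\zeta_0|^2)\re(\bar\zeta_0B)\,\zeta_0,\qquad \cL=\Omega_0\partial_\theta-\cN .
\]
That equation then reads $\cL B=\cG$, where
\[
\cG=(\cF-\cN B)-\la\cF-\cN B\ra-g\Lambda^{-1}\partial_\tau B-\partial_\theta\big((1+g\psi-\Omega_0)B\big).
\]
The real-linear operator $\cN$ commutes with $\partial_\theta$ and $\Omega_0$. Also $\cN^2=0$, because $\bar\zeta_0\cN B$ is purely imaginary. Hence, on functions with zero mean in $\theta$,
\[
\cL^{-1}=\Omega_0^{-1}\partial_\theta^{-1}+\Omega_0^{-2}\partial_\theta^{-2}\cN .
\]
By Lemma \ref{CompLemma}, both $\cL^{-1}$ and $\cL^{-1}\partial_\theta$ are bounded for $\|\cdot\|_0$, uniformly in $T$.

\emph{Step 2: the Galerkin map.} Let $R\le R_0$. Let $\mathcal K$ be the set of triples $(\phi,A,B)$ of degree at most $M$, with $\phi$ real, $\phi$ and $A$ independent of $\theta$, $\la B\ra=0$, and
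\[
\|\phi\|_2\le R,\qquad \|A-\zeta_0\|_1\le R,\qquad \|B\|_0\le M^{-2}.
\]
This is a compact convex subset of a finite dimensional real space. It is not empty for large $M$, since $\|\zeta_0-\Pi_M\zeta_0\|_1\le\|\zeta_0\|_2/M$. On $\mathcal K$ we define a continuous map by
\[
\phi^+=\Pi_MI\psi,\qquad A^+=\Pi_M\big(\zeta_0-B|_{\tau=\theta=0}+\Lambda g^{-1}I\la\cF\ra\big),\qquad B^+=\Pi_M\cL^{-1}\cG .
\]
In Step 3 the constants do not depend on $R,T,\gamma$, and $O(\cdot)$ refers to $\|\cdot\|_0$. We take $\Lambda$ so large, depending on $R$ and $\gamma$, that $2\le M+1\le\Lambda$ and $M^{-2}\le\min(R,\Lambda^{-1})$.

\emph{Step 3: invariance of $\mathcal K$.} By Lemma \ref{CompLemma}, $\|\psi\|_1\le C$ and $1+g\psi-\Omega_0=O(R)$. The same lemma shows that $X^1(e^{\ii\theta}A)$ and its second derivative in $\theta$ are $O(1)$, and that $X^1(Z)-X^1(e^{\ii\theta}A)=O(M^{-2})$. Therefore $\Pi_MX^1(Z)$ and its second derivative in $\theta$ are $O(1)$. The same is true of $\re Z$. Lemma \ref{DLemma} now gives
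\[
\cC=O(\varkappa^2),\qquad \cC=-\ii e^{-\ii\theta}\cD_\phi\re Z+O(g\varkappa^2).
\]
The coefficient of $e^{\ii\theta}$ in $\re Z$ is $A/2+O(M^{-2})$. Using Lemma \ref{DLemma} again, together with \eqref{param}, we find
\[
g^{-1}\la\cC\ra=-\tfrac{\ii\lambda}2\sum_iD_{i,1}^2A+O(M^{-2}).
\]
Here
\[
\sum_iD_{i,1}^2A=-|\nabla\phi|^2A+\ii\Lambda^{-1}(2\nabla\phi\cdot\nabla A+A\Delta\phi)+\Lambda^{-2}\Delta A=-|\nabla\phi|^2A+O(\Lambda^{-1}),
\]
where Lemma \ref{AlgLemma}(iii) was used for $\Delta A$. On the other hand, by the definition of $\psi$,
\[
\cF=\ii g\big(\nu(|A+B|^2)-\nu(|A|^2)\big)(A+B)-\tfrac{\ii}2\varkappa^2|\nabla\phi|^2(A+B)+\cC .
\]
The first term is $O(gM^{-2})$, and it equals $\cN B+O(RM^{-2})$. In $\la\cF\ra$ the two terms containing $|\nabla\phi|^2A$ cancel. Thus
\[
\Lambda g^{-1}\la\cF\ra=O(1),\qquad \cF-\cN B=O(RM^{-2}+\Lambda^{-2}).
\]
By Lemma \ref{AlgLemma}(i)--(iii) we conclude that
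\[
\|\phi^+\|_2\le CT,\qquad \|A^+-\zeta_0\|_1\le C(T+M^{-1}),\qquad M^2\|B^+\|_0\le C(R+\gamma^2+\gamma/T).
\]
We choose $R$ with $CR\le1/2$, then $T$ with $CT\le R/2$, then $\gamma$ with $C(\gamma^2+\gamma/T)\le1/2$. Finally we take $h_0$ small, so that $\Lambda$ is large by \eqref{param}. The map then sends $\mathcal K$ into itself, and Brouwer's theorem provides a fixed point.

\emph{Step 4: the error.} Now $R,T,\gamma$ are fixed. The estimates of Step 3 also bound the functions to which $\Pi_M$ is applied in $\phi^+,A^+,B^+$. By Lemma \ref{AlgLemma}(iv), removing $\Pi_M$ changes them by at most $Ce^{-\rho M/2}$ in $C^1(D)$. Hence the fixed point satisfies \eqref{system} and $A(0,y)+B(0,y,0)=\zeta_0(y)$ up to errors bounded by $Ce^{-\rho M/2}$ on $D$, while $\phi(0,y)=0$ holds exactly. Since $\phi$ is real, $\cD_\phi$ has norm at most $4d$ on $C^0(D)$. So the projection in $\cC$ can be removed at the same cost, and \eqref{profile} holds on $D$ up to $Ce^{-\rho M/2}$. Applying $\Psi$ gives \eqref{resid}. The bounds \eqref{ModBounds} follow from the definition of $\mathcal K$ and from $\psi(0,y)=\nu(|A(0,y)|^2)$.
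\end{proof}

\section{Dynamics of the continuous approximation}\label{DynSec}

We first locate the Fourier spectrum of the modulated wave. We then show that no approximate solution with datum $\zin$ can remain smooth up to the time $1/(h\sqrt g)$.

\subsection{The spectrum of the modulated wave}

Write $\zap(t,y)=\sum_{k\in\Z^d}c_k(t)e^{\ii\pi k\cdot y}$.

\begin{proposition}\label{SpecProp}
There are $\tau_0\in(0,T/3]$ and $h_0>0$ such that for $h<h_0$ and $0\le gt\le\tau_0\Lambda$
\begin{equation}\label{Cm}
\|\zap(t)\|_{C^m(\T^d)}\le C_m(1+gt)^m,\qquad m=0,1,2,\dots
\end{equation}
Moreover, for each $\eta>0$ there is $K_\eta$ such that for the same $h$ and $t$
\begin{equation}\label{low}
\sum_{0<|k|\le(1+gt)/K_\eta}|c_k(t)|^2\le\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $S=\phi/\tau$, so that the phase in \eqref{zapp} is $t+gtS$. By \eqref{ModBounds} and the inequality $w_{j,k,0}\ge T^je^{\rho|k|}$, the function $S$ is holomorphic and uniformly bounded for $|\tau|<T$, $|\operatorname{Im}y|<\rho/\pi$. Then \eqref{Cm} follows from Lemma \ref{AlgLemma}(iv) and the chain rule.

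We have $\zeta_0(0)=0$ and $|\zeta_0(\frac12,\dots,\frac12)|\ge1$. So the oscillation of $\nu(|\zeta_0|^2)$ on $\T^d$ is at least $2c_1:=\min_{g\in[0,g_1]}\nu_g(1)>0$. By \eqref{ModBounds}, if $\tau_0$ and $h_0$ are small, the oscillation of $S(\tau,\cdot)$ is at least $c_1$ for $0\le\tau\le\tau_0$. Let $\mathfrak m(\delta)$ be the supremum of the measure of $\{y:|\nabla S(\tau,y)|\le2\delta\}$ over all these functions. Then $\mathfrak m(\delta)\to0$ as $\delta\to0$. Otherwise Montel's theorem would give a non-constant analytic function on $\T^d$ whose gradient vanishes on a set of positive measure.

Since $\Psi$ is odd, $\Psi(e^{\ii\theta}A)=\sum_{n\text{ odd}}b_n(\tau,y)e^{\ii n\theta}$, and $\sum_n\|b_n\|_{C^1}\le C$. The function $z'=\sum_nb_ne^{\ii n(t+gtS)}$ satisfies $|\zap-z'|\le C\Lambda^{-2}$. Let $\chi=\chi_0(|\nabla S|/\delta)$, where $\chi_0$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. With $v_n=\chi b_n\nabla S/|\nabla S|^2$ we have, for $t>0$,
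\[
\chi b_ne^{\ii ngtS}=\frac1{\ii ngt}\Big(\dv\big(v_ne^{\ii ngtS}\big)-e^{\ii ngtS}\dv v_n\Big).
\]
Hence $\|\chi z'\|_{H^{-1}}\le C_\delta/(gt)$, while $\|(1-\chi)z'\|_{L^2}\le C\mathfrak m(\delta)^{1/2}$.

Let $K\ge2$. The range $0<|k|\le(1+gt)/K$ is empty unless $1+gt\ge K$, and in that case $\Lambda\ge gt\ge K/2$. Therefore
\[
\Big(\sum_{0<|k|\le(1+gt)/K}|c_k|^2\Big)^{1/2}\le CK^{-2}+C\mathfrak m(\delta)^{1/2}+C_\delta K^{-1}.
\]
We choose first $\delta$ and then $K$.
\end{proof}

\subsection{A virial estimate}\label{VirSec}

For the single oscillator with energy $E=p^2/2+V(q)$, let $\mathsf p(E)$ be the time average of $p^2/2-V(q)$ over the orbit. It plays the role of a pressure. The next lemma is proved in Appendix \ref{AppB}.

\begin{lemma}\label{PressLemma}
Let $g>0$. Then $\mathsf p'(E)\ge c\min(gE^\ell,1)$, and there is a smooth function $\Gamma(q,p)$ such that
\[
p\,\partial_q\Gamma-V'(q)\,\partial_p\Gamma=\frac{p^2}2-V(q)-\mathsf p(E),\qquad |\Gamma|\le CE,\qquad |\partial_p\Gamma|\le CE^{1/2}.
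\]
The constants depend only on $\ell$.
\end{lemma}

We now use the variable $x=y/h\in(\R/L\Z)^d$, in which $\Delta_h$ becomes $\Delta_1$. Integrals and $L^q$ norms refer to the Lebesgue measure normalized to have total mass one. We put $\mu=\sqrt g$, and to a real function $u(t,x)$ we associate
\[
z=u-\ii u_t,\qquad E=\tfrac12u_t^2+V(u),\qquad W=\min(1+E,1/g),\qquad Y(t)=1+\int WE^2 .
\]
Since $W\ge c$, we have $\|z\|_{L^4}^4+\|E\|_{L^2}^2\le CY$.

\begin{proposition}\label{VirProp}
For every $C_1>0$ there are $\sigma_0,h_0>0$ with the following property. If $\sigma\le\sigma_0$ and $h<h_0$, there is no smooth real solution of
\begin{equation}\label{forced}
u_{tt}+V'(u)=\Delta_1u+r,\qquad z(0,x)=\zin(hx),
\end{equation}
which satisfies, for all $0\le t\le1/(h\mu)$,
\begin{gather}
\|z\|_{L^2}\le C_1,\qquad \|z\|_{L^\infty}\le C_1h^{-d/2},\qquad \|r\|_{L^\infty}\le C_1\sigma gh,\label{V1}\\
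\|\nabla u\|_{L^2}\le C_1\sigma\mu,\qquad \|\nabla u\|_{L^4}\le C_1\sigma\mu Y^{1/4},\qquad \|\nabla^2u\|_{L^4}\le C_1\sigma gY^{1/4}.\label{V2}
\end{gather}
\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution. Constants may depend on $C_1$, but not on $\sigma\le1$. Let $\nabla_i^\pm$ be the forward and backward differences with step $e_i$. We shall use that $\|\nabla_i^\pm v\|_{L^q}\le\|\partial_iv\|_{L^q}$ and $\mu\le C$. Set
\[
f=\Delta_1u+r,\qquad \tilde E=E+\tfrac12\sum_i(\nabla_i^+u)^2,\qquad J=-u_t\nabla u,\qquad \mathsf P=\tfrac12u_t^2-V(u).
\]
Equation \eqref{forced} gives
\begin{equation}\label{laws}
\partial_tE=u_tf,\qquad \partial_t\tilde E=\sum_i\nabla_i^-\big(u_t(\cdot+e_i)\nabla_i^+u\big)+u_tr,\qquad \partial_tJ=-\nabla\mathsf P-f\nabla u .
\end{equation}
By \eqref{V1} and \eqref{V2},
\begin{equation}\label{small}
\|\tilde E-E\|_{L^1}\le C\sigma,\qquad \|\tilde E-E\|_{L^2}\le C\sigma gY^{1/2},\qquad \|f\|_{L^4}\le C\sigma gY^{1/4},\qquad \|J\|_{L^2}\le C\sigma\mu Y^{1/2}.
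\end{equation}

\emph{Step 1: the energy density stays non-uniform.} If $|\varphi|\le C$ and $|\nabla\varphi|\le Ch$, then \eqref{laws} gives $|\frac{\di}{\di t}\int\tilde E\varphi|\le C\sigma h\mu$. So $\int E\varphi$ varies by at most $C\sigma$ on our time interval. Put $\bar E=\int E$. For small $\sigma$, the choice $\varphi=1$ gives $\bar E\asymp1$. Next take $\varphi=E(0,\cdot)-\bar E(0)$. As a function of $y$ it is non-zero and depends continuously on $(g,\vartheta)$ in a compact set, so $\int\varphi^2\ge c$. We obtain $\int(E-\bar E)\varphi\ge c-C\sigma$, and hence $\|E-\bar E\|_{L^2}\ge c$.

On the upper half of the interval with endpoints $E$ and $\bar E$, the argument of $\mathsf p'$ is at least $c(1+E)$. There $\mathsf p'\ge cgW$ by Lemma \ref{PressLemma}. Also $WE^2\le4W(E-\bar E)^2+C$. Consequently
\begin{equation}\label{coerc}
\int\mathsf p(E)(E-\bar E)=\int\big(\mathsf p(E)-\mathsf p(\bar E)\big)(E-\bar E)\ge cg\int W(E-\bar E)^2\ge cgY .
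\end{equation}

\emph{Step 2: a monotone quantity.} Let $w=\nabla\Delta^{-1}\tilde E$, where $\Delta^{-1}$ is zero on constants. Then $\dv w=\tilde E-\int\tilde E$ and $\|\nabla w\|_{L^2}\le CY^{1/2}$. Splitting the Fourier series at $|k|=K:=Y^{1/(d+2)}$, we get
\begin{equation}\label{Nash}
h^2\|w\|_{L^2}^2\le CK^d\|\tilde E\|_{L^1}^2+K^{-2}\|\tilde E\|_{L^2}^2\le CY^{d/(d+2)}.
\end{equation}
Define
\[
\cM(t)=\int J\cdot w-\int\Gamma(u,u_t)(E-\bar E).
\]
By \eqref{laws},
\[
\frac{\di}{\di t}\int J\cdot w=\int\mathsf P\dv w-\int\Delta_1u\;w\cdot\nabla u-\int r\,w\cdot\nabla u+\int J\cdot\partial_tw .
\]
Since $|\mathsf P|\le E$, the first term is $\int\mathsf P(E-\bar E)+O(\sigma gY)$ by \eqref{small}. After a summation and an integration by parts, the second term equals
\[
\sum_i\int\Big(\nabla_i^+u\;\nabla_i^+w\cdot\nabla u(\cdot+e_i)-\tfrac12(\nabla_i^+u)^2\dv w\Big),
\]
which is bounded by $C\|\nabla u\|_{L^4}^2\|\nabla w\|_{L^2}\le C\sigma gY$. The third term is $O(\sigma gY)$ by \eqref{V1}, \eqref{V2} and \eqref{Nash}. For the fourth, note that on $L^2$ the operator $\nabla\Delta^{-1}\nabla_i^-$ has norm at most $1$, and $\nabla\Delta^{-1}$ has norm at most $1/h$. So \eqref{laws} gives $\|\partial_tw\|_{L^2}\le C\sigma\mu Y^{1/2}$, and this term is also $O(\sigma gY)$.

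By Lemma \ref{PressLemma}, $\partial_t[\Gamma(u,u_t)]=\mathsf P-\mathsf p(E)+f\,\partial_p\Gamma$. With H\"older's inequality this yields
\[
\frac{\di}{\di t}\int\Gamma\,(E-\bar E)=\int\big(\mathsf P-\mathsf p(E)\big)(E-\bar E)+O\big(Y^{3/4}\|f\|_{L^4}\big).
\]
We subtract and use \eqref{small} and \eqref{coerc}. For small $\sigma$ we find $\dot\cM\ge cgY$.

\emph{Step 3: conclusion.} Let $s=h\mu t\in[0,1]$ and $\mathsf m(s)=(h/\mu)\cM(t)$. By Step 2, \eqref{small} and \eqref{Nash},
\[
\mathsf m'\ge cY\ge c,\qquad |\mathsf m|\le C\sigma Y^{\frac{d+1}{d+2}}+C\frac h\mu Y .
\]
By \eqref{regime}, $h/\mu\le C\log^{-2}(1/h)$. Since $Y(0)\le C$, the number $|\mathsf m(0)|$ is small, and so $\mathsf m\ge c_2>0$ on $[\frac12,1]$. By \eqref{V1}, both $Y$ and $\mathsf m$ are at most $h^{-C}$. The upper bound on $|\mathsf m|$ is a lower bound on $Y$, and therefore
\[
\frac12\le C\int_{1/2}^1\frac{\mathsf m'}{Y}\,\di s\le C\int_{c_2}^{h^{-C}}\Big[\Big(\frac\sigma{\mathsf m}\Big)^{\frac{d+2}{d+1}}+\frac h{\mu\,\mathsf m}\Big]\di\mathsf m\le C\sigma+\frac C{\log(1/h)} .
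\]
This is false for small $\sigma$ and $h$.
\end{proof}

\section{Approximation results}\label{ApprSec}

Let $z_j(t)$ be the solution of \eqref{zeq} with $z_j(0)=\zin(hj)$. We first compare it with the modulated wave.

\begin{proposition}\label{ApprProp}
There are $\tau_*\in(0,\tau_0]$ and $h_0>0$ such that for $h<h_0$, $0\le gt\le\tau_*\Lambda$ and every $n\ge1$
\[
\sup_j|z_j(t)-\zap(t,hj)|\le e^{-c\Lambda},\qquad \sum_{k\in\Z^d_N}|\hat z_k(t)-c_k(t)|^2\le C_nh^n .
\]
\end{proposition}

\begin{proof}
Let $\varrho_j=z_j-\zap(t,hj)$, and set
\[
\|\varrho\|^2=L^{-d}\sum_j\Big(|\varrho_j|^2+\sum_i(\re\varrho_{j+e_i}-\re\varrho_j)^2\Big).
\]
This norm is preserved by the linear part of \eqref{zeq}, and it is equivalent to the normalized $\ell^2$ norm. The function $\zap$ is bounded. So, as long as $\sup_j|\varrho_j|\le1$, the difference of the nonlinear terms has norm at most $C_2g\|\varrho\|$. By \eqref{resid} and Gronwall's lemma,
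\[
\sup_j|\varrho_j(t)|\le L^{d/2}\|\varrho(t)\|\le CL^{d/2}(1+t)\,e^{C_2gt-c\Lambda}.
\]
Choose $\tau_*$ with $C_2\tau_*\le c/2$. We have $t\le Ch^{-3}$ and $\Lambda\ge c\log^2(1/h)$, so the right-hand side is at most $e^{-c\Lambda/4}$ for small $h$. A continuity argument gives the first bound.

The discrete Fourier coefficients of $\zap(t,hj)$ are $\sum_{k'\in\Z^d}c_{k+Lk'}$. Hence
\[
\Big(\sum_{k\in\Z^d_N}|\hat z_k-c_k|^2\Big)^{1/2}\le\sup_j|\varrho_j|+\sum_{|k|>N}|c_k| .
\]
By \eqref{Cm} and $1+gt\le2h^{-1/2}$, the last sum is at most $C_mh^{(m-d)/2}$ for every integer $m>d$. This proves the second bound.
\end{proof}

Next we check that a lattice solution without a cascade would satisfy the hypotheses of Proposition \ref{VirProp}. Let $\mathcal I$ denote interpolation at the integer points by trigonometric polynomials $\sum_{k\in\Z_N^d}v_ke^{\ii\pi\kappa\cdot x}$, and let $u(t,x)$ be the interpolant of $u_j(t)$. It solves \eqref{forced} with
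\[
r=g\,(1-\mathcal I)\,u^{2\ell+1}.
\]
We keep the notation of Section \ref{VirSec} and set
\begin{equation}\label{bdef}
b=(2\ell+1)d+2 .
\end{equation}

\begin{proposition}\label{AliasProp}
There are $C_1,\sigma_1>0$ with the following property. If $0<\sigma\le\sigma_1$ and at some time
\begin{equation}\label{nocascade}
\sum_k|\kappa|^{18}|\hat z_k|^2\le(\sigma\mu)^{18},\qquad \sum_{|\kappa|>\sigma\mu^{3/4}}|\hat z_k|^2\le\sigma^2h^b,
\end{equation}
then \eqref{V1} and \eqref{V2} hold at that time.
\end{proposition}

\begin{proof}
Let $\|\cdot\|_{\mathbb A}$ be the $\ell^1$ norm of the Fourier coefficients. It is an algebra norm, it dominates the $L^\infty$ norm, and it is not increased by $\mathcal I$. By \eqref{equiv}, $\|z\|_{L^2}\le C$ and $\|z\|_{\mathbb A}\le Ch^{-d/2}$. Write $u=v+v^\sharp$, where $v^\sharp$ contains the modes with $|\kappa|>\sigma\mu^{3/4}$. Then
\[
\|v^\sharp\|_{\mathbb A}\le L^{d/2}\sigma h^{b/2}\le C\sigma h^{\ell d+1}.
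\]
If $\sigma_1$ is small, then $(2\ell+1)\sigma\mu^{3/4}<1$, and so $\mathcal Iv^{2\ell+1}=v^{2\ell+1}$. Therefore
\[
\|r\|_{L^\infty}\le2g\|u^{2\ell+1}-v^{2\ell+1}\|_{\mathbb A}\le Cgh^{-\ell d}\|v^\sharp\|_{\mathbb A}\le C\sigma gh .
\]
This proves \eqref{V1}. The first bound in \eqref{V2} follows from \eqref{nocascade} and H\"older's inequality.

For the other two, take a smooth Littlewood-Paley decomposition $1=\sum_{n\ge0}\mathcal P_n$. Here $\mathcal P_0$ is supported in $|\kappa|\le2\sigma\mu$, and $\mathcal P_n$, $n\ge1$, in $2^{n-1}\sigma\mu\le|\kappa|\le2^{n+1}\sigma\mu$. These operators are uniformly bounded on every $L^q$, and $\|\mathcal P_nu\|_{L^2}\le C2^{-9n}$. Split $u=u'+u''$, where $u'$ equals $u$ on $\{1+E\le1/g\}$ and vanishes elsewhere. Since $u^2\le2E$,
\[
\|u'\|_{L^6}^6\le8Y,\qquad \|u''\|_{L^4}^4\le4gY .
\]
At each point $|\mathcal P_nu|$ is at most $2|\mathcal P_nu'|$ or at most $2|\mathcal P_nu''|$. Hence
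\[
\int|\mathcal P_nu|^4\le8\int|\mathcal P_nu|\,|\mathcal P_nu'|^3+16\int|\mathcal P_nu''|^4\le C(2^{-9n}+g)Y .
\]
By Bernstein's inequality, for $i=1,2$,
\[
\|\nabla^i\mathcal P_nu\|_{L^4}\le C(\sigma\mu)^i\,4^n\big(2^{-9n/4}+\mu^{1/2}\big)Y^{1/4}.
\]
The sum of these bounds over $n=0$ and over the $n\ge1$ with $2^{n-1}\le\mu^{-1/4}$ is at most $C(\sigma\mu)^iY^{1/4}$. For the remaining $n$ we have $\mathcal P_nu=\mathcal P_nv^\sharp$. Since $|\kappa|\le\sqrt d$, these terms together contribute at most $C\|v^\sharp\|_{\mathbb A}\le C\sigma h^2\le C\sigma g$. This proves \eqref{V2}.
\end{proof}

\section{Statement and Proof of the Main Result}\label{MainSec}

\begin{theorem}\label{MainThm}
Let $d,\ell\ge1$ and $\beta,a_1>0$, and let $b=(2\ell+1)d+2$. There are $h_0,c_*>0$ such that the following holds for every $h<h_0$, every $a$ satisfying \eqref{regime}, and every solution of \eqref{KG} with datum \eqref{datum}.
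\begin{enumerate}
\item[(a)] Set
\[
\kappa_*(t)=h\,(1+a^{2\ell}t),\qquad T_*=c_*\,\frac{\min(a^\ell,h^{1/2})}{h\,a^{2\ell}} .
\]
For each $\eta\in(0,1)$ there is $K_\eta\ge1$ such that for all $t\in[0,T_*]$
\begin{equation}\label{shell}
\sum_{\kappa_*(t)/K_\eta\le|\kappa|\le K_\eta\kappa_*(t)}\cE_\kappa(t)\ \ge\ (1-\eta)\sum_\kappa\cE_\kappa(t).
\end{equation}
For each real $m\ge0$ and all $t\in[0,T_*]$,
\begin{equation}\label{twosided}
c_m\,a^2\kappa_*(t)^{2m}\le\cS_m(t)\le C_m\,a^2\kappa_*(t)^{2m}.
\end{equation}
\item[(b)] There is a time $0\le T^*\le(\sqrt\beta\,ha^\ell)^{-1}$ such that for every $m\ge9$
\begin{equation}\label{late}
\cS_m(T^*)\ge c_m\,a^2\min\big(a^{2\ell m},\ h^b\,a^{3\ell m/2}\big).
\end{equation}
\end{enumerate}
The constants $K_\eta,c_m,C_m$ do not depend on $h$, $a$, $\vartheta$ or $t$.
\end{theorem}

In the scaling of \cite{Pas} the theorem has the following consequence.

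\begin{corollary}\label{MainCor}
Let $d\ge1$ and $0\le\alpha<1/\ell$, and let the datum \eqref{datum} satisfy $\cE_{\kappa_0}(0)=C_0h^{2\alpha}$. The following holds for small $h$, with constants that may also depend on $C_0$, $\alpha$ and $\delta$.
\begin{enumerate}
\item[(i)] If $\max(\ell\alpha,\frac12)\le\delta<1$, there is a time $T_\delta\asymp h^{\delta-1-2\ell\alpha}$ such that for all $m\ge0$
\begin{equation}\label{restricted}
\sum_{|\kappa|\le h^\delta}|\kappa|^{2m}\cE_\kappa(T_\delta)\ge c_m\,h^{2\alpha+2m\delta}.
\end{equation}
\item[(ii)] If $\alpha>0$, there is $T^*\le Ch^{-1-\ell\alpha}$ such that $\cS_m(T^*)\ge c_mh^{2\alpha+2m\ell\alpha}$ for all $m\ge\max(9,\frac{2b}{\ell\alpha})$.
\item[(iii)] If $\alpha=0$, there is $T^*\le CN$ such that $\cS_m(T^*)\ge c_mN^{2m-b}\,\cS_m(0)$ for all $m\ge9$.
\end{enumerate}
\end{corollary}

\begin{remark}[Sharpness]\label{SharpRem}
By \eqref{equiv}, the sum in \eqref{restricted} is at most $Ch^{2\alpha+2m\delta}$ at all times. So \eqref{restricted} is optimal up to the constant. For $m>0$, \eqref{twosided} shows that this size is not reached at times $t\ll T_\delta$, so the time scale is optimal too. Conservation of energy also gives $\cS_m(t)\le C_mN^{2m}\cS_m(0)$. Hence in (iii) only the number $b$ in the exponent could be improved.
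\end{remark}

\begin{remark}[Comparison with \cite{Pas}]
Theorem 6.1 of \cite{Pas} concerns $d\le3$, $\ell\alpha>1/2$ and large $m$. It bounds the sum in \eqref{restricted} from below by $ch^{2\alpha+2m\delta_P}$, where $1-\delta_P=(1-\ell\alpha)\xi$ and, by the asymptotics recalled in its Section 4, $0<\xi\le2/(d\ell+4)$. By Remark \ref{SharpRem} such a bound requires $\delta\le\delta_P$, so the range $\delta\in(\delta_0,1)$ stated there has to be read with this restriction. For $\delta\le\delta_P$ the bound follows from Corollary \ref{MainCor}(i) applied with $\delta_P$, up to the value of the constant. The choice $\delta=\ell\alpha$ replaces $\xi$ by $1$, and so multiplies the growth exponent by at least $(d\ell+4)/2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{MainThm}]
(a) For small $c_*$ we have $gT_*\le\tau_*\Lambda$, so Propositions \ref{SpecProp} and \ref{ApprProp} apply on $[0,T_*]$. Note that $\kappa_*(t)\asymp h(1+gt)$. On this interval $\sup_j|u_j|\le C$, and therefore $H/(a^2L^d)\le C\sum_k|\hat z_k|^2$. The left-hand side is conserved and is at least $c$. With \eqref{equiv} we obtain
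\[
\sum_k|\hat z_k|^2\asymp1,\qquad \sum_\kappa\cE_\kappa\asymp a^2 .
\]
By \eqref{Cm} and Proposition \ref{ApprProp},
\[
\sum_{k\in\Z^d_N}|k|^{2m}|\hat z_k|^2\le C_m(1+gt)^{2m}
\]
for integer $m$, and then for all real $m\ge0$ by H\"older's inequality. This is the upper bound in \eqref{twosided}. The case $m=1$ shows that the modes with $|k|>K(1+gt)$ contribute at most $CK^{-2}$ to $\sum_k|\hat z_k|^2$.

Let $\eta'>0$ and $K\ge K_{\eta'}$, with $K_{\eta'}$ as in \eqref{low}. By \eqref{low}, Proposition \ref{ApprProp} and $\hat z_0=0$, the modes with $|k|<(1+gt)/K$ contribute at most $2\eta'+Ch$. If $h\le\eta'$, this is at most $C\eta'$. If $h>\eta'$, then $1+gt\le2/\sqrt{\eta'}$, and for $K\ge2/\sqrt{\eta'}$ this range contains only $k=0$. Taking $\eta'$ small and then $K$ large, we obtain \eqref{shell} from \eqref{equiv}. The lower bound in \eqref{twosided} follows from \eqref{shell} with $\eta=1/2$.

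(b) Take $C_1,\sigma_1$ from Proposition \ref{AliasProp}, then $\sigma_0$ from Proposition \ref{VirProp}, and let $\sigma=\min(\sigma_0,\sigma_1)$. By these two propositions, one of the inequalities \eqref{nocascade} fails at some time $T^*\le1/(h\mu)$. Let $m\ge9$. If the first one fails, H\"older's inequality and \eqref{equiv} give $\sum_k|\kappa|^{2m}|\hat z_k|^2\ge c_m\mu^{2m}$. If the second one fails, the same sum is at least $\sigma^2h^b(\sigma\mu^{3/4})^{2m}$. Since $\mu=\sqrt\beta\,a^\ell$, \eqref{late} follows from \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Here $a\asymp h^\alpha$, so \eqref{regime} holds for small $h$ and a suitable $a_1$. For (i), let $T_\delta=c'h^{\delta-1}a^{-2\ell}$, so that $\kappa_*(T_\delta)=h+c'h^\delta$. If $c'$ is small, then $T_\delta\le T_*$, and $K_{1/2}\kappa_*(T_\delta)\le h^\delta$ for small $h$. Now apply \eqref{shell} with $\eta=1/2$ and \eqref{twosided} with $m=0$. Parts (ii) and (iii) follow from \eqref{late}. In (ii) we use that $a^{\ell m/2}\le C_mh^b$, and in (iii) that $\cS_m(0)\le C_mh^{2m}$.
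\end{proof}

\appendix

\section{Proof of Lemma \ref{OscLemma}}\label{AppA}

Let $v=gq^{2\ell}/(\ell+1)$ and $x(q)=q\sqrt{1+v}$, so that $V=x^2/2$. Then
\[
x'(q)=\frac{1+(\ell+1)v}{\sqrt{1+v}}\ge1,
\]
and this expression has positive derivative in $v\ge0$. So $x$ has an odd inverse $\mathsf q(x)$, which is real analytic in $(g,x)$. It satisfies $x\,\mathsf q''(x)<0$ for $x\ne0$ and $g>0$, and
\[
\mathsf q'(x)=1-\frac{2\ell+1}{2\ell+2}\,gx^{2\ell}+O(g^2).
\]
In the variable $w=x(q)-\ii p$ the oscillator reads $\dot w=\ii w/\mathsf q'(\re w)$, and $|w|^2=p^2+2V$. Its frequency $\Omega$ is given by
\[
\frac1\Omega=\frac1{2\pi}\int_0^{2\pi}\mathsf q'(|w|\cos s)\,\di s .
\]
The right-hand side is even and analytic in $|w|$, and it equals $1$ if $g=0$ or $w=0$. Hence $\Omega=1+g\nu_g(|w|^2)$, with $\nu$ analytic and $\nu_g(0)=0$. For $g>0$ the sign of $\mathsf q''$ gives $\nu_g'>0$ on $(0,\infty)$. For $g=0$ the expansion of $\mathsf q'$ shows that $\nu_0(|w|^2)$ is a positive multiple of $|w|^{2\ell}$.

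The function $f(w)=\Omega\,\mathsf q'(\re w)-1$ is analytic and even, and it has zero mean on each circle centred at $0$. Define
\[
\varpi(w)=\frac1{2\pi}\int_0^{2\pi}s\,f(e^{\ii s}w)\,\di s,\qquad \zeta=we^{\ii\varpi(w)}.
\]
An integration by parts shows that the angular derivative of $\varpi$ is $f$. So $w\mapsto\zeta$ maps each circle bijectively onto itself and has Jacobian $1+f>0$. It is therefore an odd analytic diffeomorphism of $\C$, and it is the identity for $g=0$. Along the flow, $\arg\zeta$ has derivative $(1+f)/\mathsf q'=\Omega$. We set $\Phi_g(q-\ii p)=\zeta$. \qed

\section{Proof of Lemma \ref{PressLemma}}\label{AppB}

The scaling $(q,p)\mapsto g^{1/(2\ell)}(q,p)$ reduces the statement to the case $g=1$. Let $\Omega(E)$ be the frequency and $\mathcal A(E)=\frac1{2\pi}\oint p\,\di q$ the action, so that $\mathcal A'=1/\Omega$. The time average of $p^2$ is $\mathcal A\Omega$. Hence
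\[
\mathsf p=\mathcal A\Omega-E,\qquad \mathsf p'=\mathcal A\,\Omega',
\]
and $\mathsf p'>0$ for $E>0$ by Lemma \ref{OscLemma}. Let $f=p^2/2-V-\mathsf p(E)$, let $\varphi^t$ be the flow, and let $\mathcal T=2\pi/\Omega$. The function
\[
\Gamma=\frac1{\mathcal T}\int_0^{\mathcal T}t\,f\circ\varphi^t\,\di t
\]
is smooth, and its derivative along the flow is $f$, because $f$ has zero mean on each orbit.

Consider first $E\le1$. The function $f$ vanishes to second order at the origin, and so does $\Gamma$. This gives the bounds on $\Gamma$ and $\partial_p\Gamma$. By the scaling above, $\Omega(E)=1+g'\nu_{g'}(1)$ with $g'=(2E)^\ell$. Since $\nu_0(1)>0$, we get $\Omega'\asymp E^{\ell-1}$. As $\mathcal A\asymp E$, it follows that $\mathsf p'\asymp E^\ell$.

Now let $E=R^{2\ell+2}$ with $R\ge1$. Put $q=R\tilde q$, $p=R^{\ell+1}\tilde p$ and $\tilde t=R^\ell t$. We obtain the energy level $1$ of the oscillator with potential
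\[
\varepsilon\,\frac{\tilde q^2}2+\frac{\tilde q^{2\ell+2}}{2\ell+2},\qquad \varepsilon=R^{-2\ell}.
\]
This level is a regular closed curve for every $\varepsilon\in[0,1]$. So near it the corresponding functions $\tilde{\mathsf p}$ and $\tilde\Gamma$ are smooth in all variables, including $\varepsilon\in[0,1]$. From $\Gamma=R^{\ell+2}\tilde\Gamma$ and $\partial_p\Gamma=R\,\partial_{\tilde p}\tilde\Gamma$ we get $|\Gamma|\le CE$ and $|\partial_p\Gamma|\le CE^{1/2}$. Finally, $\mathsf p'(E)=\tilde{\mathsf p}'(1)$ is continuous in $\varepsilon$ and positive for $\varepsilon>0$. For $\varepsilon=0$ it equals $\ell/(\ell+2)$, by the virial theorem. Hence $\mathsf p'\ge c$ for $E\ge1$. \qed

\end{document}
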